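# Extremal and Multi-Centre Black Holes with non-linear source in $f(T)$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $f(T)$ gravity coupled to the non-linear electrodynamics whose Lagrangian is the same function $f$ of the Maxwell invariant. For every $f$, a real tetrad of Majumdar–Papapetrou type reduces all the field equations to one quasilinear equation in flat space. For every smooth $f$ with a general relativistic limit, we prove that this equation has a unique solution describing any number of extremal black holes, with prescribed positions and prescribed horizon radii above an explicit threshold. The mass is the sum of the charges, and all torsion invariants stay bounded up to the horizons. The metric extends through each horizon, with a differentiability controlled by an explicit exponent. The one-centre case is solved by a quadrature and contains the power-law and Born–Infeld-type black holes of Junior, Rodrigues and Houndjo. We also prove two no-go theorems in spherical symmetry, which single out the extremal solutions.

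## 1. Introduction

Non-linear electrodynamics (NED) began with the proposal of Born and Infeld (BI) to bound the field of a point charge [1]. Ferraro and Fiorini carried this idea to teleparallel gravity, replacing the torsion scalar $T$ in the action by a function $f(T)$ [2]. The resulting equations are of second order, but they constrain the tetrad as well as the metric [3]. Solutions with constant $T$ are in general just solutions of General Relativity (GR), and exact solutions with non-constant $T$ are scarce.

Junior, Rodrigues and Houndjo [4] coupled $f(T)$ gravity to NED, using a real tetrad for the metric $e^{a(r)}dt^2-e^{b(r)}dr^2-r^2d\Omega^2$. They showed that $b=-a$ forces $f_T$ to be constant. They then found solutions with $b=-Na$ for $N=2,4,6$, and one solution of BI type. In each case the reconstructed $f$ had the same form as the electromagnetic Lagrangian. The general even $N$ was inferred from the examples, and odd $N>1$ was left open.

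Later work obtained exact black holes with a complex tetrad, and perturbative ones with the real tetrad [5] (see also [6]). Charged solutions have also been generated by reconstructing $f$ from power-law tetrads [7]. Horizons have remained the main difficulty. DeBenedictis, Ilijić and Sossich found that the quadratic theory has no smooth spherical vacuum horizon [8]. Coley, Layden and López found that $T$ diverges on static spherical vacuum horizons, and concluded that these geometries are not black holes [9].

In GR, extremal charged black holes can stay in equilibrium at arbitrary positions, as in the Majumdar–Papapetrou (MP) solution [10]. The same metric solves Einstein–ModMax theory [11] and, to first order in the couplings, certain four-derivative theories [12]. There is also a counterpart in Eddington-inspired BI gravity [13]. We know of no such solution with non-constant $T$ in a non-linear $f(T)$ theory.

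Our aim is to construct these solutions for a free function $f$, with no spatial symmetry and no perturbative expansion. The starting point is that the black holes of [4] all have the MP form, although their potential is not harmonic.

Section 2 derives the static equations and reduces them to one. Section 3 solves the one-centre case and recovers the known solutions. Section 4 contains the no-go theorems. Section 5 proves the main result: existence and uniqueness in subsection 5.1, and the horizon structure in subsection 5.2, with examples in subsection 5.3. Section 6 concludes.

## 2. Static fields with a non-linear source in $f(T)$ Gravity

We use signature $(+,-,-,-)$, units $G=c=1$ and a vanishing spin connection, so that $de^a=\frac12T^a{}_{bc}\,e^b\wedge e^c$. The torsion scalar and the action are

$$T=\tfrac14T_{abc}T^{abc}+\tfrac12T_{abc}T^{cba}-T^a{}_{ba}T^{cb}{}_c,\tag{1}$$

$$S=\frac1{16\pi}\int d^4x\,e\,[f(T)-\ell(\mathcal F)],\qquad \mathcal F=F_{\mu\nu}F^{\mu\nu},\quad F=dA.\tag{2}$$

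The radial equations of [4] correspond to $\ell=-4\mathcal L_{NED}$. We call the theory *matched* if $\ell=f$. Einstein–Maxwell theory is the matched theory with $f(T)=T$. Define

$$\varphi(E)=f_T(-2E^2),\qquad \nu=1+\frac{2Tf_{TT}}{f_T},\qquad k=\frac2\nu-1.\tag{3}$$

At $T=-2E^2$ one has $\nu=1+E\varphi'/\varphi$.

**Definition.** A radius $r_h>0$ is *admissible* if $f$ is smooth near $[-2/r_h^2,0]$, $f_T(0)=1$, and $f_T>0$ and $0<\nu<2$ on this interval.

Since $\nu(0)=1$, all sufficiently large radii are admissible for every smooth $f$ with $f_T(0)=1$.

Consider the static fields

$$e^0=V\,dt,\qquad e^i=V^{-1}\theta^i,\qquad A=\Phi\,dt,\tag{4}$$

where $\theta^i$ is an arbitrary spatial triad with metric $\gamma=\theta^i\theta^i$. Write

$$dV=a_i\theta^i,\qquad de^i=\tfrac12C_{ijk}\,e^j\wedge e^k,\qquad d\theta^i=\tfrac12\hat C_{ijk}\,\theta^j\wedge\theta^k .$$

Then $T^0{}_{i0}=a_i$. With $c_j=C_{kjk}$, formula (1) gives

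$$T=2a_jc_j+Q(C),\qquad Q(C)=c_jc_j-\tfrac14C_{ijk}C_{ijk}-\tfrac12C_{ijk}C_{kji}.$$

Here $C=V\hat C-D$ with $D_{ijk}=a_j\delta_{ik}-a_k\delta_{ij}$, so $c_j=V\hat c_j-2a_j$. The bilinear form associated with $Q$ satisfies $Q(\hat C,D)=a_j\hat c_j$, and $Q(D)=2a_ja_j$. The terms linear in $\hat C$ therefore cancel:

$$T=-2|dV|_\gamma^2+V^2Q(\hat C).\tag{5}$$

Also $\mathcal F=-2|d\Phi|^2_\gamma$, so the static Lagrangian is

$$\mathcal L=\frac{\sqrt\gamma}{V^2}\Big[f\big(-2|dV|^2_\gamma+V^2Q(\hat C)\big)-\ell\big(-2|d\Phi|^2_\gamma\big)\Big].\tag{6}$$

No equation is lost in this reduction. At a time-independent field, the Euler–Lagrange expressions are determined by time-independent variations. The omitted components $e^0{}_i$, $e^i{}_t$ and $A_i$ are odd under the symmetry $t\to-t$, $e^0\to-e^0$, $A\to-A$ of (2), while the retained ones are even. The equations for the omitted components thus hold identically. We vary all nine components of $\theta^i$, so the antisymmetric field equations are included.

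**Theorem 1.** (a) In the matched theory, for any $f$, the fields

$$e^0=V\,dt,\qquad e^i=V^{-1}dx^i,\qquad A=V\,dt\tag{7}$$

solve all the field equations if and only if, in Euclidean space,

$$\nabla\cdot\big[V^{-2}\varphi(E)\nabla V\big]=0,\qquad E=|\nabla V|.\tag{8}$$

They have $T=\mathcal F=-2E^2$.

(b) Suppose that the tetrad in (7) solves the equations for some $\ell$ and $\Phi$. On any connected open set where $Tf_T\ne0$, there is a constant $c>0$ such that $\mathcal F=cT$ and $\ell(cT)=f(T)$.

**Proof.** At $\theta^i=dx^i$ we have $\hat C=0$, so $Q(\hat C)$ and its first variation vanish. The triad then enters the variation of (6) only through $\gamma$. The equations for $\gamma$, $V$ and $\Phi$ are

$$(f-\ell)\,\delta_{ij}+4\big(f_T\,\partial_iV\partial_jV-\ell_{\mathcal F}\,\partial_i\Phi\,\partial_j\Phi\big)=0,\tag{9}$$

$$2\nabla\cdot(V^{-2}f_T\nabla V)=V^{-3}(f-\ell),\qquad \nabla\cdot(V^{-2}\ell_{\mathcal F}\nabla\Phi)=0.\tag{10}$$

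For $\ell=f$ and $\Phi=V$, equation (9) is an identity and both equations (10) become (8). This proves (a).

For (b), contract (9) with a vector orthogonal to $\nabla V$ and $\nabla\Phi$, which gives $f(T)=\ell(\mathcal F)$. The trace of (9) then gives $Tf_T=\mathcal F\ell_{\mathcal F}$. Differentiating the first relation and dividing by the second, we get $dT/T=d\mathcal F/\mathcal F$. ∎

The constant $c$ is removed by rescaling $A$. For the tetrad (7), the matching is therefore forced on the range of values taken by the solution.

## 3. One-centre solutions and recovery of the known cases

Let $V$ be an increasing function of $\rho=|x|$, and let $r=\rho/V$ be the areal radius. Equation (8) integrates to

$$r^2E\,\varphi(E)=q,\tag{11}$$

so $E(r)$ is the flat-space field of a point charge $q$ in the given NED. From $dr/d\rho=(1-rE)/V$ we obtain

$$dS^2=\exp\left[-2\int_r^\infty\frac{E\,dr}{1-rE}\right]dt^2-\frac{dr^2}{(1-rE)^2}-r^2d\Omega^2.\tag{12}$$

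For an admissible $r_h$, choose

$$q=r_h\,f_T(-2/r_h^2).\tag{13}$$

Since $\nu>0$, equation (11) determines $E(r)\in(0,1/r_h]$ for all $r\ge r_h$. Since $d\ln(rE)/d\ln r=-k<0$, the product $rE$ decreases from $1$ at $r_h$ to $0$ at infinity. Thus (12) is regular for $r>r_h$ and asymptotically flat, with mass $q$.

Three cases connect with earlier work.

1. For $f=T$, (12) is the extremal Reissner–Nordström metric. Equation (8) says that $1/V$ is harmonic, which gives the MP family.

2. For $f=f_0(-T)^{(N+3)/[2(N+1)]}$, equation (11) gives $rE=(r_h/r)^N$, and
$$dS^2=\Big(1-\frac{r_h^N}{r^N}\Big)^{2/N}dt^2-\Big(1-\frac{r_h^N}{r^N}\Big)^{-2}dr^2-r^2d\Omega^2.\tag{14}$$
For $N=2,4,6$ these are the solutions of [4]. The formula for $f$ inferred there is now established for every real $N>0$, odd integers included.

3. For $f=\lambda\big(\sqrt{1+2T/\lambda}-1\big)$ we get $E=q/\sqrt{r^4+4q^2/\lambda}$. With $\lambda=8\beta_{BI}$, this is the BI-type solution of [4], up to constant rescalings of the action and of $A$.

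Theorem 1(b) explains why the two Lagrangians reconstructed in [4] had the same form.

## 4. No-Go Theorems for non-extremal horizons in $f(T)$ Gravity

Let $s$ be the proper radial distance and $\hat x$ the unit radial vector. The spherical tetrad of [4], with no relation assumed between $a$ and $b$, reads

$$e^0=V(s)\,dt,\qquad e^i=\hat x^i\,ds+r(s)\,d\hat x^i.\tag{15}$$

We take $A=\Phi(s)\,dt$ and denote $d/ds$ by a dot. Then

$$T=2\sigma^2-2p^2,\qquad p=\frac{\dot V}V,\qquad y=\dot r,\qquad \sigma=p+\frac{y-1}r,\tag{16}$$

and $\mathcal F=-2\dot\Phi^2/V^2$. Put $H_f=f-2Tf_T$ and $H_\ell=\ell-2\mathcal F\ell_{\mathcal F}$. The energy density is $H_\ell/16\pi$.

Replace $ds$ by $h\,ds$, vary the Lagrangian $hVr^2(f-\ell)$ with respect to $h$, $V$ and $r$, and set $h=1$. Using the first equation to simplify the second, we find

$$H_f(T)-H_\ell(\mathcal F)=\frac{4f_T\sigma}r,\tag{17}$$

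$$\frac d{ds}\big[f_T(1-y)\big]=-f_T\,y\,p,\tag{18}$$

$$\dot Y=\frac Yr+\frac12Vr^2\big[f(T)-\ell(\mathcal F)\big],\qquad Y=Vr^2f_T\,\sigma.\tag{19}$$

Equations (17) and (18) are equivalent to the $tt$ and $rr$ equations of [4], and they hold for any source with $\mathcal T_0{}^0=\mathcal T_1{}^1$. Equation (19) replaces the angular equation. (The $f_{TT}$ term of that equation is printed in [4] with the opposite sign, compare [5]. It vanishes when $\sigma=0$.)

**Theorem 2.** Let $f$ be of class $C^2$, and let (15) be a solution for any source with $\mathcal T_0{}^0=\mathcal T_1{}^1$. Suppose that $s=0$ is a regular non-degenerate horizon. By this we mean that $V$ and $r$ are $C^2$ for $s\ge0$, that $V=\dot r=0$, $\dot V>0$ and $r>0$ at $s=0$, and that the energy density has a finite limit there. Then there are constants $c_0,c_1$ such that

$$f(T)=c_1T+c_0+o(1)\qquad\text{as }T\to-\infty.$$

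**Proof.** As $s\to0$ we have $p\to+\infty$, $y\to0$ and $yp\to\ddot r(0)$. By (16), $T\to-\infty$, and by continuity $T$ takes every sufficiently negative value.

Equation (18) is a linear equation for $f_T(1-y)$, with the bounded coefficient $-yp/(1-y)$. Hence $f_T$ has a finite limit $c_1$. Equation (17) can be written as

$$f-Tf_T=H_\ell+\frac{2f_T}{r^2}\big(y^2-1+2ryp\big),$$

so $f-Tf_T$ has a finite limit $c_0$. Integrating $d(f/T)/dT=-(f-Tf_T)/T^2$ from $-\infty$ gives the result. ∎

For the tetrad (15), this excludes such horizons in every polynomial theory of degree at least two, in the BI theory, and for $f=T+\alpha(-T)^\mu$ with $\alpha\neq0$ and $0<\mu\ne1$. The conclusion holds whatever the NED. It needs neither the relation $b=-a$ of [4] nor the vacuum assumption of [8, 9], and it applies even if one accepts a divergent $T$.

In the matched theory we can also classify the horizons on which $T$ stays bounded.

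**Theorem 3.** Let $\ell=f$, and let (15) be a solution on $s_-<s<s_+$, where the ends may be infinite. Suppose that $T$ and $\mathcal F$ take values in a compact interval on which $f_T>0$ and $0<\nu<2$. If $V\to0$, $\dot r\to0$ and $r\to r_h\in(0,\infty)$ as $s\to s_-$, then the solution has the form (7), up to the gauge and the sign of $A$. If it is also asymptotically flat, it is the solution (12), (13).

**Proof.** We have $dH_f/dT=-\nu f_T$. By Cauchy's mean value theorem,

$$H_f(T)-H_f(\mathcal F)=-\bar\nu\,[f(T)-f(\mathcal F)]$$

for some $\bar\nu(s)\in(0,2)$. Equations (17) and (19) then give

$$\frac{d}{ds}Y^2=-\frac2r\Big(\frac2{\bar\nu}-1\Big)Y^2\le0.$$

Near $s_-$, $T$ is bounded and $y\to0$, so $p$ and $\sigma$ are bounded by (16). Hence $Y\to0$ as $s\to s_-$. Being non-negative and non-increasing, $Y^2$ vanishes identically.

Thus $\sigma=0$, which means $d(Vr)=V\,ds$. Setting $x^i=Vr\hat x^i$ turns (15) into the tetrad (7). Equation (17) now gives $\mathcal F=T$, that is, $\dot\Phi=\pm\dot V$. The Gauss law states that $r^2f_T\dot\Phi/V$ is constant. This constant is non-zero because $V$ is not constant, so the sign does not change. The last statement follows from section 3. ∎

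## 5. New multi-centre solutions with non-linear source

From now on $\ell=f$. Equation (8) is non-linear, so one-centre solutions cannot be superposed, and existence requires a proof.

### 5.1 Solutions with arbitrary positions and radii

**Theorem 4.** Let $x_1,\dots,x_n$ be distinct points of $\mathbb R^3$, let $r_1,\dots,r_n$ be admissible radii, and put $r_*=\min r_i$. On $\Sigma=\mathbb R^3\setminus\{x_1,\dots,x_n\}$, equation (8) has exactly one smooth positive solution such that

$$|\nabla V|\le\frac1{r_*},\qquad \lim_{x\to x_i}\frac{V}{|x-x_i|}=\frac1{r_i},\qquad V=1+O(|x|^{-1})\ \text{ at infinity}.\tag{20}$$

The space-time (7) is asymptotically flat. Its charges and its ADM mass are

$$q_i=r_i\,f_T(-2/r_i^2),\qquad M=\sum_iq_i.\tag{21}$$

**Proof.** We first modify $\varphi$ for $E>1/r_*$. Continue $\nu$ smoothly, with values in $(0,2)$ and with $\nu=1$ for large $E$, and define $\varphi$ by $E\varphi'/\varphi=\nu-1$. Then $\varphi$ lies between two positive constants, and $\varphi(E)/E$ is strictly decreasing. Step 4 will show that the solution never enters the modified range.

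For $U=1/V$, equation (8) becomes

$$\nabla\cdot\mathcal A(U,\nabla U)=0,\qquad \mathcal A(U,\xi)=\varphi(|\xi|/U^2)\,\xi.\tag{22}$$

The map $\mathcal A$ is smooth for $U>0$. The eigenvalues $\varphi,\varphi,\nu\varphi$ of $\partial\mathcal A/\partial\xi$ lie between positive constants, and $|\partial\mathcal A/\partial U|\le C|\xi|/U$. We use three standard results.

- **(E)** If $\mathcal A$ is continuous, strictly monotone in $\xi$, and satisfies $|\mathcal A|\le C|\xi|$ and $\mathcal A\cdot\xi\ge c|\xi|^2$, then the Dirichlet problem on a ball, with smooth source and constant boundary value, has a weak solution in $H^1$ [14].
- **(G)** Let $\chi$ be measurable and lie between positive constants. The Green function of $-\nabla\cdot\chi\nabla$ on a ball satisfies $0\le G(x,x')\le C/|x-x'|$. It also satisfies $G(x,x')\ge c/|x-x'|$ when $|x-x'|$ is at most half the distance from $x'$ to the boundary. The constants depend only on the bounds for $\chi$ [15].
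- **(R)** Under the structure conditions stated after (22), weak solutions with values in a compact subset of $(0,\infty)$ are smooth. Their derivatives obey interior bounds that depend only on the bounds for the solution and for the coefficients [16].

*Step 1: construction.* Define $q_i$ by (21). Let $\eta_j\ge0$ be a smooth density supported within distance $1/j$ of the centres, with total charge $q_i$ near $x_i$. By (E), for large $j$ there is a solution of

$$-\nabla\cdot\mathcal A\big(\max(U_j,1),\nabla U_j\big)=4\pi\eta_j\quad\text{in }|x|<j,\qquad U_j=1\quad\text{on }|x|=j.$$

This can be read as a linear equation $-\nabla\cdot\chi_j\nabla U_j=4\pi\eta_j$, where $\chi_j$ has the same bounds as $\varphi$. By (G), $U_j\ge1$, so the maximum can be dropped. Moreover, on each compact subset of $\Sigma$ and for $j$ large,

$$c\sum_i\frac{q_i}{|x-x_i|}\le U_j-1\le C\sum_i\frac{q_i}{|x-x_i|},\tag{23}$$

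with constants independent of $j$ and of the subset. By (R), a subsequence converges smoothly on compact sets to a solution $U$ of (22) on $\Sigma$. The limit satisfies (23), and the flux of $-\mathcal A$ through a small sphere about $x_i$ is $4\pi q_i$.

*Step 2: behaviour at a centre.* Put $x_i$ at the origin and write $\rho=|x|$. The equation and the flux are invariant under $V\mapsto V_\varepsilon(x)=V(\varepsilon x)/\varepsilon$. Every cone $V=E_0\rho$ is a solution, with flux $4\pi\varphi(E_0)/E_0$.

Let $E_0=\limsup_{x\to0}V/\rho$, which is finite and positive by (23). Choose points that realise this upper limit, at distances $\varepsilon_j\to0$. By (23) and (R), a subsequence of $V_{\varepsilon_j}$ converges smoothly on compact subsets of $\mathbb R^3\setminus\{0\}$. The limit is a solution $V_0\le E_0\rho$, with equality at some point of the unit sphere.

The difference $E_0\rho-V_0\ge0$ solves a linear homogeneous elliptic equation and has an interior zero. By the strong maximum principle it vanishes identically. The flux passes to the limit, so $\varphi(E_0)/E_0=q_i$, and strict monotonicity gives $E_0=1/r_i$.

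The same argument applies to the lower limit. Hence $V/\rho\to1/r_i$, and by (R),

$$V_\varepsilon\to\rho/r_i\quad\text{smoothly on compact subsets of }\mathbb R^3\setminus\{0\}.\tag{24}$$

In particular, $E\to1/r_i$ at $x_i$.

*Step 3: behaviour at infinity.* For large $\Lambda$, the functions $w(x)=\Lambda[U(\Lambda x)-1]$ are uniformly bounded on $\frac12<|x|<2$. They solve $\nabla\cdot\mathcal A(\Lambda+w,\nabla w)=0$, whose coefficients obey bounds independent of $\Lambda$. By (R), $\nabla^jU=O(|x|^{-1-j})$ for $j\ge1$.

It follows that $\varphi=1+O(|x|^{-4})$ and $\Delta U=-\nabla\ln\varphi\cdot\nabla U=O(|x|^{-7})$. Therefore $U=1+M/|x|+O(|x|^{-2})$, and $M$ is the ADM mass of the spatial metric $U^2dx^idx^i$. Conservation of the flux gives $M=\sum q_i$.

*Step 4: the gradient bound.* This step adapts the Bochner argument behind Colding's sharp gradient estimate for Green functions [17]. Where $E>0$, put $u=\nabla V/E$. Then $u\cdot\nabla E=u_iu_j\partial_i\partial_jV$, and (8) reads

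$$\Delta V=\frac{2E^2}V-(\nu-1)\,u\cdot\nabla E.\tag{25}$$

Write $\simeq$ for equality up to terms $B\cdot\nabla E$, with $B$ continuous where $E>0$. Bochner's identity and (25) give

$$E\,\Delta E\simeq|\nabla^2V|^2+\nabla V\cdot\nabla\Delta V\simeq|\nabla^2V|^2-\frac{2E^4}{V^2}-(\nu-1)E\,u_iu_j\partial_i\partial_jE.$$

The Cauchy–Schwarz inequality, applied to the Hessian on the plane orthogonal to $u$, gives

$$|\nabla^2V|^2\ge\tfrac12\big(\Delta V-u\cdot\nabla E\big)^2\simeq\frac{2E^4}{V^2}.$$

The terms $2E^4/V^2$ cancel, and so

$$\big[\delta_{ij}+(\nu-1)u_iu_j\big]\partial_i\partial_jE+B\cdot\nabla E\ge0 .$$

The operator is elliptic because $\nu>0$. If $\sup E>1/r_*$, Steps 2 and 3 show that the supremum is attained in $\Sigma$. The strong maximum principle then makes $E$ constant, which contradicts $E\to0$ at infinity. Hence $E\le1/r_*$, and $V$ solves the unmodified equation.

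*Step 5: uniqueness.* We use Trudinger's logarithmic test function [18]. Let $U_1,U_2$ correspond to two solutions that satisfy (20). Both obey (24) and the estimates of Step 3. For $z=U_1-U_2$, the divergence-free field $J=\mathcal A(U_1,\nabla U_1)-\mathcal A(U_2,\nabla U_2)$ has the form

$$J=\mathsf P\,\nabla z+Bz,\qquad |B|\le C\,\frac{|\nabla U_1|+|\nabla U_2|}{\min(U_1,U_2)},$$

where the matrix $\mathsf P$ is uniformly positive. The vector $B$ is $O(\rho^{-1})$ at each centre and $O(|x|^{-2})$ at infinity, so $B\in L^2(\mathbb R^3)$. By (24), $J=o(\rho^{-2})$ at each centre.

For $\delta>0$, let $\psi=1/\delta-1/z$ where $z>\delta$, and $\psi=0$ elsewhere. This function is bounded and vanishes near infinity. Integrate $\psi\,\nabla\cdot J=0$ by parts outside small spheres about the centres. The boundary terms tend to zero as the spheres shrink, and the Cauchy–Schwarz inequality gives

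$$\int_{z>\delta}|\nabla\ln z|^2\le C\int|B|^2 .$$

The function $\ln\max(z/\delta,1)$ has bounded support and at most logarithmic growth at the centres, so it belongs to $H^1(\mathbb R^3)$. By Sobolev's inequality, its $L^6$ norm is bounded independently of $\delta$. Letting $\delta\to0$ forces $z\le0$. Exchanging $U_1$ and $U_2$ gives $z=0$. ∎

**Important observations.** The centres may be arbitrarily close to one another. The fields are smooth on all of $\Sigma$, so there are no struts, and the mass does not depend on the positions. The torsion scalar is not constant: it tends to $-2/r_i^2$ at $x_i$ and to $0$ at infinity.

### 5.2 The horizons

Let $k_i>0$ be the value of $k$ in (3) at $T=-2/r_i^2$.

**Theorem 5.** The solutions of Theorem 4 have the following properties.

(a) Every polynomial scalar formed from the torsion, the Levi-Civita curvature, the field $F$ and their covariant derivatives is bounded on the exterior.

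(b) For each integer $m$ with $0\le m<k_i$, the metric and $F$ have a $C^m$ extension through a null hypersurface at $x_i$. This hypersurface is a degenerate Killing horizon of area $4\pi r_i^2$.

(c) Let $n=1$ and $k=k_1$. If $k$ is an integer, there is a smooth extension, which is analytic when $f$ is. If $k$ is even, the extension can be continued to a causally geodesically complete space-time. If $k<2$ and $k\ne1$, tidal forces diverge on the horizon.

**Proof.** (a) The frame components of the torsion, the contorsion and $F$ are linear in $\partial_iV$, and the frame derivatives are $V\partial_i$. Each scalar is thus a polynomial in the components of $V^j\nabla^{j+1}V$, $j\ge0$. These are invariant under the scaling of Step 2, so they are bounded by (24) and Step 3.

(b) Put $x_i$ at the origin, and set $k=k_i$, $\tau=\ln\rho$ and $R=\rho/V$. By (24), $R-r_i$ tends to zero as $\tau\to-\infty$, together with all its derivatives in $\tau$ and in the angles. With the subscript $S$ referring to the unit sphere, (22) becomes

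$$\partial_\tau\big[\varphi(E)(R_\tau-R)\big]+\nabla_S\cdot\big[\varphi(E)\nabla_SR\big]=0,\qquad E=\frac{\sqrt{(R-R_\tau)^2+|\nabla_SR|^2}}{R^2}.\tag{26}$$

At $R=r_i$ we have $\delta E/E=-(\delta R+\delta R_\tau)/r_i$, and hence $\delta[\varphi\,(R_\tau-R)]=\nu\varphi\,(\partial_\tau-k)\delta R$. The linearisation of (26) is therefore $\nu\varphi L$, where

$$L=\partial_\tau^2-k\,\partial_\tau+\tfrac12(k+1)\Delta_S .$$

Fix $\beta$ with $m<\beta<k$, and let $\bar R(\tau)$ be the mean of $R$ over the sphere. We claim that

$$R-\bar R=O(\rho^{\beta+1}),\qquad R-r_i=O(\rho^\beta),\tag{27}$$

with the same bounds for all derivatives in $\tau$ and in the angles.

We prove the first estimate using weighted spaces on the cylinder $\mathbb R\times S^2$, as in [19]. On $e^{\mu\tau}$ times a spherical harmonic of degree $j\ge1$, the operator $L$ acts as multiplication by

$$\mu^2-k\mu-\tfrac12(k+1)j(j+1).$$

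For $\mu=\delta+i\omega$ with $-1<\delta<k+1$, the real part of this expression is at most $-c_\delta(\omega^2+j^2)$. On functions with zero spherical mean, $L$ is thus an isomorphism from $e^{\delta\tau}H^2$ to $e^{\delta\tau}L^2$. The kernel of its inverse is the same for all these $\delta$.

Let $z=XR$, where $X$ is a generator of rotations. Then $z$ is bounded and has zero spherical mean. Applying $X$ to (26) gives $Lz=Kz$, where $K$ is of second order and its coefficients tend to zero as $\tau\to-\infty$.

Let $\zeta(\tau)$ be a cutoff equal to $1$ for $\tau\le\tau_0-1$ and to $0$ for $\tau\ge\tau_0$. Let $K_0$ equal $K$ for $\tau\le\tau_0$ and vanish beyond, and let $\Pi$ subtract the spherical mean. Then

$$(L-\Pi K_0)(\zeta z)=g,$$

where $g$ has compact support. For $\tau_0$ sufficiently negative, the Neumann series for $(L-\Pi K_0)^{-1}g$ converges both for $\delta=-\frac12$ and for $\delta=\beta+1$. Since $\zeta z\in e^{-\tau/2}H^2$, it equals this series, and so it belongs to $e^{(\beta+1)\tau}H^2$. Local elliptic estimates give $z=O(\rho^{\beta+1})$, with all derivatives. The generators $X$ span the tangent planes of $S^2$, so the first estimate follows.

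For the second estimate, the flux condition states that the spherical mean of $\varphi(E)(R-R_\tau)$ is $q_i$. By the first estimate and the implicit function theorem, $w=\bar R-r_i$ satisfies

$$w_\tau=\big(k+o(1)\big)w+O(e^{(\beta+1)\tau}).$$

Integrating towards $\tau=-\infty$, in the range where the coefficient exceeds $\beta$, gives $w=O(e^{\beta\tau})$. Both $R$ and $r_i$ solve (26), so their difference solves a linear homogeneous elliptic equation. Local estimates for it bound the derivatives, and (27) is proved.

Now define

$$W=\int_0^\rho\frac{R^2-\bar R^2}{\rho^2}\,d\rho=O(\rho^\beta),\qquad v=t+\int\frac{\bar R^2}{\rho^2}\,d\rho+W,\qquad \vartheta=dv-d_SW .$$

Then $dt=\vartheta-d\rho/V^2$, and

$$dS^2=\frac{\rho^2}{R^2}\vartheta^2-2\vartheta\,d\rho-R^2d\Omega^2,\qquad F=d\Big(\frac\rho R\Big)\wedge\vartheta+\frac1\rho\,d_SR\wedge d\rho .\tag{28}$$

For $R=r_i$ and $W=0$, these fields are the Bertotti–Robinson solution $AdS_2\times S^2$. It is analytic at $\rho=0$, and it corresponds to the cone of Step 2.

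By (27), each component of (28) differs from its Bertotti–Robinson value by a function whose ordinary derivatives of order $j$ are $O(\rho^{\beta-j})$. Since $\beta>m$, setting $R=r_i$ and $W=0$ for $\rho\le0$ gives a $C^m$ extension. The hypersurface $\rho=0$ is null and its sections have area $4\pi r_i^2$. The squared norm $\rho^2/R^2$ of the Killing field $\partial_v$ has a double zero there.

(c) For $n=1$, uniqueness identifies the solution with (12), so $W=0$ and $R=r$. We have $\rho\,dr/d\rho=r(1-rE)$. The right-hand side is a smooth function of $r$ with a simple zero of slope $k$ at $r_1$. Hence $\rho^k$ is a smooth function of $r$ with a simple zero there, and

$$r=\mathcal R(\rho^k),\qquad \mathcal R'(0)>0,$$

where $\mathcal R$ is smooth, and analytic if $f$ is. For integer $k$, this formula extends (28) to negative $\rho$.

For even $k$, $r$ is even in $\rho$, so the region $\rho<0$ is another copy of the exterior. We attach such a copy at every future and past horizon. A causal geodesic with energy $\mathcal E\neq0$ and angular momentum $\mathcal J$ obeys

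$$\rho'^{\,2}=\mathcal E^2-\frac{\rho^2}{r^2}\Big(\epsilon+\frac{\mathcal J^2}{r^2}\Big),\qquad\epsilon\in\{0,1\},$$

where the prime is the affine derivative. It crosses each horizon transversally and has $|\rho'|\le|\mathcal E|$, so it is complete.

Finally, $\partial_\rho$ is an affinely parametrised null geodesic field, and $|R_{\rho\rho}|=2|d^2r/d\rho^2|/r$. For $k\neq1$ this behaves as a non-zero multiple of $\rho^{k-2}$, which diverges when $k<2$. ∎

**Important observations.** Tidal singularities caused by non-integer exponents are known for other extremal horizons [20]. Part (c) shows that the threshold $k=2$ for a $C^2$ horizon cannot be lowered in general.

The argument of (c) also applies to (14), where $k=N$ and $r^N=\rho^N+r_h^N$. For even $N$, the analytic extension of the metric never reaches $r<r_h$. The singularity at $r=0$ attributed to these solutions in [4] is therefore not part of this extension. Their causal structure is that of the one-way wormhole of Simpson and Visser [21].

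### 5.3 Quadratic and Born–Infeld-type solutions

For $f=T+\alpha T^2$, equations (3) and (21) give

$$q_i=r_i-\frac{4\alpha}{r_i},\qquad k_i=\frac{r_i^2+4\alpha}{r_i^2-12\alpha}.$$

The admissible radii are $r_i^2>12\alpha$ for $\alpha>0$, and $r_i^2>4|\alpha|$ for $\alpha<0$. When $\alpha>0$, any number of black holes with $12\alpha<r_i^2<28\alpha$ can be placed at arbitrary positions, and all their horizons are at least $C^2$.

A single black hole with $r_h^2=28\alpha$ has $k=2$. Its metric is analytic, asymptotically flat and causally complete, and its mass is $6r_h/7$. This happens for the same $f$ that admits no smooth vacuum horizon [8].

For $f=\lambda\big(\sqrt{1+2T/\lambda}-1\big)$ we find

$$q_i=r_i\Big(1-\frac4{\lambda r_i^2}\Big)^{-1/2},\qquad k_i=1-\frac8{\lambda r_i^2}.$$

For $\lambda>0$ the admissible radii are $r_i^2>8/\lambda$, and Theorem 4 gives the multi-centre version of the BI-type solution of [4]. Here $0<k_i<1$. The invariants are bounded and the metric extends continuously, but the one-centre horizon has divergent tidal forces. For $\lambda<0$ every radius is admissible, and the horizons are at least $C^2$ when $r_i^2<8/|\lambda|$.

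## 6. Conclusion

The black holes of [4] are spherical members of a much larger family. For the action $f(T)-f(\mathcal F)$, with $f$ any smooth function having a GR limit, there are equilibrium configurations of any number of extremal black holes. Their positions and admissible radii are free, and they determine the solution uniquely within the ansatz (7). The tetrad is real, the torsion scalar is not constant, and all torsion invariants are bounded up to the horizons.

The no-go theorems explain why extremal solutions appear for the spherical tetrad (15). A regular non-degenerate horizon requires $f$ to have a linear asymptote, for any NED. In the matched theory, and under the hypotheses of Theorem 3, the solution (12) is the only asymptotically flat black hole.

The construction has limits. It requires the matched electrodynamics, as Theorem 1(b) shows, so it gives no vacuum black holes. The fields that extend through the horizons are the metric and the electromagnetic field. The parallel frame follows the static observers and becomes infinitely boosted there. For a fixed non-linear $f$, large black holes have $k$ close to $1$, and in general their horizons are not $C^2$. Stability and rotation remain open.
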